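\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Vanishing levels of log-signatures]{Rectifiable paths with infinitely many vanishing log-signature levels are symmetric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60L10, 60L70, 17B01}
\keywords{Signature, log-signature, Lyons--Sidorova conjecture, Baker--Campbell--Hausdorff formula}

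\begin{document}

\begin{abstract}
Friz, Lyons and Seigal showed that the log-signature of a reduced rectifiable path has infinitely many non-zero levels, unless the path is a straight line. We determine exactly which sets of levels can vanish. If infinitely many odd levels vanish, the path is a straight line. If infinitely many even levels vanish, it is symmetric about its midpoint. For a path that is not conjugate to a line, we prove an exponential lower bound at every large level that symmetry does not force to vanish. This strengthens the recently proved Lyons--Sidorova conjecture from a limit superior to a limit inferior. We also show that any infinite set of these levels determines such a path, up to one explicit symmetry. For paths with $m$ linear pieces, we show that at most $2m-4$ consecutive levels vanish, and we find the exact maximal length of a gap at all sufficiently high levels.
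\end{abstract}

\maketitle

\section{Introduction and main results}

Let $V=\RR^d$ with $d\ge2$, and let $T=T((V))$ be the algebra of tensor series. We write its product as juxtaposition and give each level $V^{\otimes n}$ the Euclidean norm. For $z\in\CC$, the \emph{dilation} $\delta_z$ multiplies level $n$ by $z^n$; we complexify whenever necessary.

Let $\gamma:[0,1]\to V$ be \emph{rectifiable}, that is, continuous and of finite length, with $\gamma_0=0$. Its \emph{indefinite signature} is the solution of
\[
S_t=1+\int_0^t S_r\,d\gamma_r .
\]
The \emph{signature} is $S=S_1$, and we put $S_{t,1}=S_t^{-1}S$. The \emph{log-signature} $\ell=\log S$ is a Lie series \cite{Che57}, whose $n$th level we denote by $\ell_n$. Signatures of rectifiable paths form a group $\cG$, whose product corresponds to the concatenation $\star$.

A path is \emph{reduced} if it is constant or if $t\mapsto S_t$ is injective. We identify paths that differ by reparametrisation and translation. Each element of $\cG$ is then the signature of exactly one reduced path \cite{HL10,BGLY16}.

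There are two evident reasons for levels of $\ell$ to be zero or small.

\begin{example}[Symmetric paths]
The path $\gamma^*_t=\gamma_1-\gamma_{1-t}$ has the increments of $\gamma$ in the opposite order. Its log-signature is $-\delta_{-1}\ell$, while that of $-\gamma$ is $\delta_{-1}\ell$. Thus $\gamma^*$ has the same odd levels as $\gamma$, and $-\gamma$ has the same even levels. We call a reduced path \emph{symmetric} if $\gamma^*=\gamma$. This holds if and only if all even levels of $\ell$ vanish.
\end{example}

\begin{example}[Conjugates of lines]
The straight line $\gamma_v$ with increment $v$ has $\ell=v$. We say that $\gamma$ is \emph{conjugate to a line} if $\ell=AvA^{-1}$ for some $A\in\cG$ and $v\in V$. The factorial decay of signatures then gives $\|\ell_n\|\le C^n/(n-1)!$.
\end{example}

Friz, Lyons and Seigal \cite{FLS} proved that a reduced path with $\ell_n=0$ for all large $n$ is a straight line. Earlier, Lyons and Sidorova \cite{LS06} had conjectured the same conclusion when $\|\ell_n\|^{1/n}\to0$. Boedihardjo, Geng and Wang \cite{BGW25} observed that conjugates of lines must be allowed, and obtained partial results. Boguslavskaya \cite{Bog26} has now proved the corrected conjecture: $\limsup\|\ell_n\|^{1/n}>0$ unless $\gamma$ is conjugate to a line.

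These theorems produce some infinite set of non-zero levels, which could a priori be arbitrarily sparse. For the signature itself, Boedihardjo and Geng \cite{BG19} showed that only finitely many levels vanish when $S\ne1$. Their starting point is that the non-zero levels form a semigroup, by the shuffle relations. The log-signature satisfies no such relations.

Our first result describes the vanishing levels completely.

\begin{theorem}\label{thm:zeros}
Let $\gamma$ be a reduced rectifiable path.
\begin{enumerate}[label=(\roman*)]
\item If $\ell_n=0$ for infinitely many odd $n$, then $\gamma$ is a straight line.
\item If $\ell_n=0$ for infinitely many even $n$, then $\gamma$ is symmetric.
\end{enumerate}
The sets $\{n\ge1:\ell_n=0\}$ that occur for paths other than straight lines are exactly the finite sets and the unions of a finite set with the set of all even numbers.
\end{theorem}

The second result is a level-by-level form of the Lyons--Sidorova conjecture. It contains the conjecture, and its proof does not use \cite{Bog26}.

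\begin{theorem}\label{thm:growth}
Let $\gamma$ be a reduced rectifiable path that is not conjugate to a line. There is $c>0$ such that $\|\ell_n\|\ge c^n$ for all large odd $n$. If $\gamma$ is not symmetric, this holds for all large $n$.
\end{theorem}

The third result says that an arbitrarily sparse set of levels still encodes the path.

\begin{theorem}\label{thm:unique}
Let $\gamma,\gamma'$ be reduced rectifiable paths with log-signatures $\ell,\ell'$, where $\gamma$ is not conjugate to a line. Suppose that $\ell_n=\ell_n'$ for all $n$ in an infinite set $I$, or merely that $\|\ell_n-\ell_n'\|^{1/n}\to0$ along $I$.
\begin{enumerate}[label=(\roman*)]
\item If $I$ consists of odd numbers, then $\gamma'=\gamma$ or $\gamma'=\gamma^*$.
\item If $I$ consists of even numbers and $\gamma$ is not symmetric, then $\gamma'=\pm\gamma$.
\item If $I$ contains infinitely many numbers of each parity, then $\gamma'=\gamma$.
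\end{enumerate}
\end{theorem}

Finally, consider paths $\gamma_{v_1}\star\dots\star\gamma_{v_m}$ with $m\ge2$ and no two consecutive pieces collinear. We call them \emph{$m$-piece paths}. Their log-signatures are the iterated Baker--Campbell--Hausdorff series $\log(e^{v_1}\cdots e^{v_m})$. Let $n_2(n_1,m)$ be the least $n_2\ge n_1$ such that no $m$-piece path has $\ell_{n_1}=\dots=\ell_{n_2}=0$. In \cite[Section 6]{FLS} this number is shown to be finite by Noetherianity, and its determination is left open.

\begin{theorem}\label{thm:PL}
Let $m\ge2$.
\begin{enumerate}[label=(\roman*)]
\item We have $n_2(n_1,m)\le n_1+2m-4$ for all $n_1\ge1$.
\item There is $N(m)$ such that, for every $m$-piece path and every $n\ge N(m)$, we have $\ell_n=0$ if and only if $n$ is even and $v_j=v_{m+1-j}$ for all $j$.
\end{enumerate}
Hence, for $n_1\ge N(m)$, we have $n_2(n_1,m)=n_1+1$ if $n_1$ is even and $m$ is odd, and $n_2(n_1,m)=n_1$ otherwise.
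\end{theorem}

Our proofs draw on several earlier ideas. Matrix developments with a negative eigenvalue appear in \cite{LS06}, and the link between eigenvalue collisions and divergence of the Magnus series is studied in \cite{MN08}. Triangular developments with a resonance at $2\pi i$ are used in \cite{BGW25,Bog26}, and \cite{Bog26} also uses axes in the signature tree. These methods show that a singularity exists. The new point here is that the contributions of different singularities to a single level cannot cancel.

Section~\ref{sec:estimate} proves Theorems~\ref{thm:growth} and~\ref{thm:unique}. Section~\ref{sec:lines} treats conjugates of lines. Section~\ref{sec:sharp} finishes the proof of Theorem~\ref{thm:zeros} and shows that the hypotheses are needed. Theorem~\ref{thm:PL} is proved in Section~\ref{sec:PL}.

\section{Proof of the main estimate}\label{sec:estimate}

We prove the following statement about linear combinations of log-signatures.

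\begin{theorem}\label{thm:main}
Let $\ell^1,\dots,\ell^r$ be log-signatures of reduced rectifiable paths, none conjugate to a line. Suppose that for $i\ne j$ the series $\ell^i$ is not a real multiple of $\ell^j$ or of $\delta_{-1}\ell^j$. Let $c_1,\dots,c_r$ be non-zero real numbers. Then
\[
\liminf_{n\to\infty,\ n\ \mathrm{odd}}\Big\|\sum_i c_i\ell^i_n\Big\|^{1/n}>0 .
\]
If none of the paths is symmetric, the same holds along even $n$.
\end{theorem}

We use two known facts about $\cG$.
\begin{enumerate}[label=(F\arabic*)]
\item Let $|g|$ be the length of the reduced path with signature $g$. The metric $|g^{-1}h|$ makes $\cG$ an $\RR$-tree, in which the arc from $1$ to $g$ is the indefinite signature of that path. See \cite[Section 4]{BGLY16} and \cite[Theorem 4.4]{LDZ21}.
\item An element of $\cG\setminus\{1\}$ has only finitely many vanishing levels \cite{BG19}.
\end{enumerate}

Let $G$ be the group of exponentials of real Lie series, with the product topology, and let $G_\CC$ be its complex analogue. Put $\cO_n=(V^{\otimes n})^*$ and $\cO=\bigoplus_n\cO_n$. We view $p\in\cO$ as the function $p(g)=\langle p,g\rangle$ on $G$, and call it a \emph{polynomial}. By the shuffle relations, polynomials form a graded algebra under pointwise multiplication. They separate points, so they are dense in the continuous functions on any compact subset of $G$. Also, $G$ spans every truncation of $T$. For a Lie series $a$ and a power series $f$ in one variable,
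\begin{equation}\label{eq:calculus}
\langle p,f(a)g\rangle=f(\partial_s)\,p(e^{sa}g)\big|_{s=0}.
\end{equation}
If $a$ vanishes below level $k$ and $x\in\cO_k$, then
\begin{equation}\label{eq:x}
x(e^{sa}g)=x(g)+s\langle x,a\rangle .
\end{equation}

Call a path \emph{primitive} if the only real $\theta$ with $e^{\theta\ell}\in\cG$ are the integers.

\begin{lemma}\label{lem:root}
If $\gamma$ is not conjugate to a line, then $\ell/m$ is the log-signature of a primitive path for some integer $m\ge1$.
\end{lemma}

\begin{proof}
Left multiplication by $S$ is an isometry of the tree $\cG$ without fixed points. It therefore has a unique axis \cite{CM87}: a geodesic line $\rho:\RR\to\cG$ with $S\rho(t)=\rho(t+\tau)$, where $\tau>0$. Let $\beta$ be the first level of $\rho$. By (F1), the signature of $\beta|_{[t,t']}$ is $\rho(t)^{-1}\rho(t')$.

Let $\Theta=\{\theta\in\RR:e^{\theta\ell}\in\cG\}$. For $\theta\in\Theta$, the element $e^{\theta\ell}$ commutes with $S$, so it translates the axis by some $\tau(\theta)$. The map $\tau:\Theta\to\RR$ is an injective homomorphism, and $\beta(t+\tau(\theta))-\beta(t)$ does not depend on $t$. If $\tau(\Theta)$ were dense, $\beta$ would be affine, and $S$ would have the form $\rho(0)e^v\rho(0)^{-1}$. So $\Theta$ is cyclic. Since it contains $1$, it equals $\frac1m\ZZ$ for some $m$.
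\end{proof}

\begin{lemma}\label{lem:nonzero}
Let $\gamma$ be reduced and primitive. Let $k$ be the lowest level with $\ell_k\ne0$, take a real $x\in\cO_k$ with $\langle x,\ell\rangle=1$, and put $Q_t=e^{-x(S_t)\ell}S_t$. For every continuous $h:[0,1]\to\CC^N\setminus\{0\}$,
\[
\int_0^1Q_t\otimes d\gamma_t\otimes h(t)\ne0\qquad\text{in }T\otimes V\otimes\CC^N.
\]
\end{lemma}

\begin{proof}
Parametrise the axis so that $\rho(0)$ is its closest point to $1$. The arc $t\mapsto S_t$ from $1$ to $S$ then meets the axis exactly in $\rho([0,\tau])$. Let $J$ be the open interval of times with $S_t\in\rho((0,\tau))$.

Suppose that $t\in J$ and $Q_{t'}=Q_t$. Then $S_{t'}=e^{\theta\ell}S_t$ for some $\theta$, which is an integer by primitivity. So $S_{t'}$ lies on the axis at distance $|\theta|\tau$ from $S_t$. This forces $\theta=0$ and $t'=t$.

The measure $d\gamma\otimes h$ is non-zero on $J$, so its image under $Q$ is non-zero. By density, some polynomial has non-zero integral against this image.
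\end{proof}

\begin{lemma}\label{lem:separate}
Let $b_1,\dots,b_r$ be distinct complex Lie series. Let $\mu_j^s$ be compactly supported complex measures on $G_\CC$ that depend polynomially on $s\in\RR$. If
\[
\sum_j e^{sb_j}\int g\,d\mu^s_j(g)=0\qquad\text{for all }s,
\]
then each summand vanishes for all $s$.
\end{lemma}

\begin{proof}
We use induction on $r$. Let $k$ be the first level at which the $b_j$ do not all agree. Choose $y\in\cO_k$ such that the numbers $\eta_j=\langle y,b_j-b_1\rangle$ are not all zero; note that $\eta_1=0$. The polynomial $y_s(g)=y(e^{-sb_1}g)$ satisfies $y_s(e^{sb_j}g)=y(g)+s\eta_j$.

For $p\in\cO$ and $\theta\neq0$, the function $p\,e^{\theta y_s}$ is a limit of polynomials, uniformly on compact sets. Testing the hypothesis against it gives
\[
\sum_je^{\theta s\eta_j}\int p(e^{sb_j}g)\,e^{\theta y(g)}\,d\mu_j^s(g)=0 .
\]
The integrals are polynomials in $s$. Hence, for each $\eta$, the sum of the integrals over the indices with $\eta_j=\eta$ vanishes. Letting $\theta\to0$ splits the given relation into shorter relations of the same kind.
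\end{proof}

A \emph{development} is a linear map $X$ from $V$ to complex $N\times N$ matrices. It extends multiplicatively to each level of $T$. For $F\in T$ with levels $F_n$, we write $F[zX]=\sum_nz^nF_n[X]$. The function $S[zX]$ is entire, with invertible values. Put
\[
\varrho(X)=\inf\{|z|:S[zX]\text{ has a negative real eigenvalue}\}>0 .
\]
On $|z|<\varrho(X)$, the principal logarithm of $S[zX]$ is holomorphic, and its Taylor series is $\ell[zX]$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:root} we may change the $c_i$ and assume that all the paths are primitive. Write $S^i$ and $\varrho_i$ for the objects attached to $\ell^i$.

\underline{Step 1:} We find a development $X$ such that $\varrho_i(X)\ge1$ for all $i$ and some $\ell^i[zX]$ is unbounded as $z\uparrow1$.

Let $\ell=\ell^1$, with lowest non-zero level $k$. The polynomial map $X\mapsto\ell_k[X]$ is non-zero for large $N$. So it is non-zero at some $X$ with skew-Hermitian values. Then $\ell_k[X]$ is skew-Hermitian, and hence $\tr\ell[zX]^2\not\equiv0$. If $\varrho_1(X)$ were infinite, the eigenvalues of $\ell[zX]$ would stay in the strip $|\mathrm{Im}|<\pi$. For real $s$, the entire function $\tr\exp(\sqrt{-1}\,s\,\ell[zX])$ would be bounded, hence equal to $N$. Differentiating twice in $s$ gives a contradiction.

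Multiply $X$ by a complex number and relabel the paths, so that $\min_i\varrho_i(X)=1$ and $S^1[X]$ has a negative eigenvalue. We drop the index $1$. If $\ell[zX]$ is unbounded as $z\uparrow1$, we are done. Otherwise let $L$ be its limit along some sequence. Since $e^L=S[X]$, the matrix $L$ has an eigenvalue $\mu$ with $e^\mu<0$. Thus $\mu\ne\bar\mu$ and $e^{\mu-\bar\mu}=1$. Choose a non-zero column $\chi$ and a non-zero row $\phi$ with $L\chi=\mu\chi$ and $\phi\bar L=\bar\mu\phi$.

Apply Lemma~\ref{lem:nonzero} with $h(t)=\phi S_t[\bar X]\otimes S_{t,1}[X]\chi$. We obtain $p\in\cO$, $\xi\in V^*$ and a matrix $E$ such that
\begin{equation}\label{eq:resonance}
\int_0^1c(S_t)\;\phi\,S_t[\bar X]\,E\,S_{t,1}[X]\,\chi\;\xi(d\gamma_t)\ne0,
\end{equation}
where $c(g)=p(e^{-x(g)\ell}g)$. This is a polynomial, of degree $K$ say. By \eqref{eq:x} it satisfies $c(e^{s\ell}g)=c(g)$, so as a linear form it vanishes on $\ell T$.

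Regard the quotient of $T$ by $\ell T$ and the levels above $K$ as a space of row vectors. Let $Y$ be the nilpotent development given by right multiplication on it. Let $\psi$ be the class of $1$, and let $b$ be the column given by $c$. Then $\psi\,\ell[Y]=0$ and $c(g)=\psi\,g[Y]\,b$. Define
\[
\hat X(v)=\begin{pmatrix}\bar X(v)\otimes1+1\otimes Y(v)&\xi(v)\,E\otimes b\\0&X(v)\end{pmatrix}.
\]
The diagonal blocks of $S^i[z\hat X]$ are $S^i[z\bar X]\otimes S^i[zY]$ and $S^i[zX]$. As $S^i$ is real and $S^i[zY]$ is unipotent, $\varrho_i(\hat X)=\varrho_i(X)$. If $W$ is the off-diagonal block of $S[\hat X]$, then $(\phi\otimes\psi)W\chi$ is the integral in \eqref{eq:resonance}.

Suppose that $\ell[z\hat X]$ were bounded as $z\uparrow1$. Along a subsequence it would converge to a logarithm of $S[\hat X]$. This logarithm has diagonal blocks $L'=\bar L\otimes1+1\otimes\ell[Y]$ and $L$, and some off-diagonal block $Z$. Then $W=\int_0^1e^{sL'}Ze^{(1-s)L}ds$, so
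\[
(\phi\otimes\psi)W\chi=(\phi\otimes\psi)Z\chi\int_0^1e^{s\bar\mu+(1-s)\mu}\,ds=0 .
\]
This contradicts \eqref{eq:resonance}. So $\hat X$ is as required, and we rename it $X$.

\underline{Step 2:} We describe the singularities on the unit circle.

Let $X'$ be any development with $\varrho_i(X')\ge1$, and let $|\omega|=1$. Near $\omega$, the eigenvalues of $S^i[zX']$ are holomorphic in $(1-z/\omega)^{1/q}$ for some $q$. The eigenprojections and eigennilpotents are meromorphic in this variable. Outside a discrete set of points $\omega$, they are all holomorphic in $z$; see \cite[Chapter II, \S1]{Kato}. Hence $\ell^i[zX']$ has finitely many singularities on the unit circle. At each of them it has a convergent Puiseux expansion with finitely many negative powers.

Let $f$ be a function with this behaviour, let $\sigma>0$, and suppose that the radial limit $f_\omega=\lim_{z\to\omega}(1-z/\omega)^\sigma f(z)$ exists at every $\omega$. By \cite[Theorem VI.5]{FS09}, the $n$th Taylor coefficient of $f$ is
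\begin{equation}\label{eq:darboux}
\frac{n^{\sigma-1}}{\Gamma(\sigma)}\Big(\sum_\omega f_\omega\,\omega^{-n}+o(1)\Big).
\end{equation}

Let $-\sigma$ be the lowest exponent in the expansions of $\ell^1[zX],\dots,\ell^r[zX]$. By Step 1, $\sigma>0$. The set $\Omega$ of pairs $(i,\omega)$ for which
\[
R^{i,\omega}=\lim_{z\to\omega}(1-z/\omega)^\sigma\ell^i[zX]
\]
is non-zero is finite and non-empty.

\underline{Step 3:} We attach a tensor series to each singularity.

Fix $i$ and $\omega$, drop them from the superscripts, and put $M=S[\omega X]$. Let $u=u_1\cdots u_k$ be a non-empty word in the basis $e_1,\dots,e_d$. Define a development $X_u$ with $N\times N$ blocks indexed by $0,\dots,k$, as follows. The matrix $X_u(e_j)$ has the identity in position $(l-1,l)$ whenever $u_l=e_j$. It has $X(e_j)$ in position $(k,k)$, and zeros elsewhere. Then $\varrho(X_u)=\varrho(X)$, and the $(0,k)$ block of $\ell[zX_u]$ is
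\begin{equation}\label{eq:Zu}
Z_u(z)=\sum_{\text{words }w}\langle uw,\ell\rangle\,z^{|uw|}\,w[X].
\end{equation}

For $z$ near $\omega$, let $\Pi_u(z)$ be the Riesz projection of $S[zX_u]$ defined by small circles around the negative eigenvalues of $M$. It is holomorphic, and so is $(1-\Pi_u(z))\ell[zX_u]$. Only the last block column of $\Pi_u$ is non-zero, because the other diagonal blocks of $S[zX_u]$ are identity matrices. Therefore
\[
Z_u(z)=\Xi_u(z)\,\ell[zX]+(\text{a function holomorphic at }\omega),
\]
where $\Xi_u$ is the $(0,k)$ block of $\Pi_u$. So the limit $\Psi_u=\lim(1-z/\omega)^\sigma Z_u(z)$ exists and equals $\Xi_u(\omega)R$. Likewise $R=\sum_{\lambda<0}R\,\Pi_\lambda$, where the $\Pi_\lambda$ are the spectral projections of $M$. Put $\Psi=\sum_uu\otimes\Psi_u$. Then $\Psi=\sum_{\lambda<0}\Psi\,\Pi_\lambda$, and $\Psi=0$ if $R=0$.

The matrix $\lim(1-z/\omega)^\sigma\ell[zX_u]$ commutes with $S[\omega X_u]$. Comparing $(0,k)$ blocks for all $u$ gives
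\[
\Psi M-(\delta_\omega S)\Psi=\omega\int_0^1(\delta_\omega S_t)\,d\gamma_t\otimes S_{t,1}[\omega X]\,R .
\]
Here $M$ acts on the matrix factor and $\delta_\omega S$ acts on the tensor factor. For $\lambda<0$, the series $\lambda-\delta_\omega S$ is invertible in $T$, and $\Pi_\lambda(\lambda-M)$ is nilpotent. So we can solve for $\Psi$ by a finite sum:
\begin{equation}\label{eq:Psi}
\Psi=\sum_{\lambda<0}\sum_{m\ge1}(\lambda-\delta_\omega S)^{-m}\int_0^1(\delta_\omega S_t)\,d\gamma_t\otimes h_{\lambda,m}(t),
\end{equation}
where $h_{\lambda,m}(t)=\omega\,S_{t,1}[\omega X]\,R\,\Pi_\lambda(\lambda-M)^{m-1}$. Each $h_{\lambda,m}$ is either identically zero or nowhere zero. If $R\ne0$, at least one is non-zero.

\underline{Step 4:} We show that failure of the theorem gives a linear relation among the series \eqref{eq:Psi}.

Suppose that $\|\sum_ic_i\ell^i_n\|^{1/n}\to0$ along a sequence of integers $n$ of one of the permitted parities. Pass to a subsequence along which $\omega^{-n}$ has a limit $\theta_\omega$ for every $\omega$ occurring in $\Omega$. By \eqref{eq:Zu}, the $n$th Taylor coefficient of $\sum_ic_iZ_u^i$ has norm at most $C^n\|\sum_ic_i\ell_n^i\|$. So \eqref{eq:darboux} gives
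\begin{equation}\label{eq:relation}
\sum_{(i,\omega)\in\Omega}c_i\,\theta_\omega\,\Psi^{i,\omega}=0,\qquad|\theta_\omega|=1 .
\end{equation}
If the $i$th path is symmetric, then $n$ is odd, and $\ell^i[zX]$ and $Z^i_u$ are odd functions of $z$. The terms for $(i,\omega)$ and $(i,-\omega)$ are then equal. We keep one of each such pair and double it.

For the remaining pairs, no two of the series $\delta_\omega\ell^i$ are real multiples of each other. Indeed, suppose that $\delta_\omega\ell^i=\kappa\,\delta_{\omega'}\ell^j$ for distinct pairs, with $\kappa$ real. Then $\delta_{\omega/\omega'}S^i$ is real, so $\omega'=\pm\omega$ by (F2). The hypothesis of the theorem gives $i=j$. Hence $\omega'=-\omega$ and $\delta_{-1}\ell^i=\pm\ell^i$. The plus sign contradicts (F2). The minus sign means that the path is symmetric, and then we kept only one of the two pairs.

\underline{Step 5:} We show that \eqref{eq:relation} is impossible.

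Index the remaining pairs by $j$. Write $\gamma^j$, $S^j$, $\ell^j$ and $\omega_j$ for their data, so that a path may now be repeated. Put $a_j=\delta_{\omega_j}\ell^j$ and $g_j(t)=\delta_{\omega_j}S^j_t$. In \eqref{eq:Psi}, split off the last letter as a separate tensor factor, and absorb the non-zero constants into $h$. The relation becomes
\begin{equation}\label{eq:relation2}
\sum_{j,\lambda,m}\int_0^1(\lambda-e^{a_j})^{-m}g_j\otimes d\nu_{j,\lambda,m}=0,\qquad d\nu_{j,\lambda,m}=d\gamma^j\otimes h_{j,\lambda,m}.
\end{equation}

Let $k$ be the lowest level at which some $a_j$ is non-zero, say $a_1$. Choose a real $x\in\cO_k$ with $\langle x,\ell^1\rangle=1$, and put $\kappa_j=\langle x,a_j\rangle$. Thus $\kappa_1=\omega_1^k$. By \eqref{eq:calculus} and \eqref{eq:x}, we have the following identity of formal power series in $\zeta$:
\[
\langle p\,e^{\zeta x},f(a_j)g\rangle=e^{\zeta x(g)}\langle p,f(\kappa_j\zeta+a_j)g\rangle .
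\]
Testing \eqref{eq:relation2} against $p\,e^{\zeta x}$ for all $p$ therefore gives
\begin{equation}\label{eq:relation3}
\sum_{j,\lambda,m}\int_0^1(\lambda-e^{\kappa_j\zeta+a_j})^{-m}\,e^{\zeta x(g_j)}\,g_j\otimes d\nu_{j,\lambda,m}=0 .
\end{equation}
At each level, every term is meromorphic on $\CC$, with poles only where $e^{\kappa_j\zeta}=\lambda$. So \eqref{eq:relation3} holds as an identity of meromorphic functions.

Choose $\lambda_1$ and $m_1$ with $h_{1,\lambda_1,m_1}\ne0$ and $m_1$ maximal. Choose $\zeta_0$ of large modulus with $e^{\kappa_1\zeta_0}=\lambda_1$. If $\kappa_j/\kappa_1$ is not real, then $|e^{\kappa_j\zeta_0}|$ is very large or very small. So only indices $j$ with $\kappa_j/\kappa_1\in\RR\setminus\{0\}$ can contribute a pole at $\zeta_0$, each for at most one value $\lambda=\lambda_j$. For these indices the Lie series $b_j=a_j/\kappa_j$ are distinct, by Step 4.

Multiply \eqref{eq:relation3} by $e^{-s\zeta}$ and take the residue at $\zeta_0$. At each level $b_j$ is nilpotent, so substituting $\zeta-b_j$ for $\zeta$ adds an exact derivative and does not change the residue. After cancelling $e^{-s\zeta_0}$ we obtain
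\[
\sum_je^{sb_j}\sum_m\int_0^1P_{j,m}\big(x(g_j)-s\big)\,e^{\zeta_0x(g_j)}\,e^{-x(g_j)b_j}g_j\otimes d\nu_{j,\lambda_j,m}=0 .
\]
Here $P_{j,m}$ is a polynomial of degree exactly $m-1$, since $(\lambda_j-e^{\kappa_j\zeta})^{-m}$ has a pole of order $m$.

By Lemma~\ref{lem:separate}, the term $j=1$ vanishes for all $s$. Cancel $e^{sb_1}$ and take the coefficient of $s^{m_1-1}$. In the notation of Lemma~\ref{lem:nonzero} for $\gamma^1$, we have $e^{-x(g_1)b_1}g_1=\delta_{\omega_1}Q_t$. Hence
\[
\int_0^1Q_t\otimes d\gamma^1_t\otimes e^{\zeta_0x(g_1(t))}h_{1,\lambda_1,m_1}(t)=0 .
\]
This contradicts Lemma~\ref{lem:nonzero}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:growth} and~\ref{thm:unique}]
Theorem~\ref{thm:growth} is the case $r=1$ of Theorem~\ref{thm:main}.

Consider parts (i) and (ii) of Theorem~\ref{thm:unique}. By Theorem~\ref{thm:growth}, $\|\ell'_n\|^{1/n}$ does not tend to zero along $I$. So $\gamma'$ is not conjugate to a line, and in case (ii) it is not symmetric. Theorem~\ref{thm:main} with $r=2$ shows that $\ell'=\kappa\ell$ or $\ell'=\kappa\,\delta_{-1}\ell$ for some real $\kappa$. Along $I$, the difference $\ell_n-\ell_n'$ is then a fixed multiple of $\ell_n$. This multiple is zero, by Theorem~\ref{thm:growth}. So $\ell'=\ell$ or $\ell'=(-1)^n\delta_{-1}\ell$, where $n\in I$. This gives (i) and (ii).

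Part (iii) follows from (i) if $\gamma$ is symmetric. Otherwise it follows from (i) and (ii), because $\gamma^*\ne-\gamma$.
\end{proof}

\section{Conjugates of straight lines}\label{sec:lines}

When $\gamma$ is conjugate to a line, the functions $\ell[zX]$ have no singularities. We use a counting argument instead. As in \cite{BG19}, it starts from a semigroup of degrees.

\begin{proposition}\label{prop:lines}
Let $\ell=AvA^{-1}$ with $A\in\cG$ and $v\in V$. If $\ell\ne v$, then $\ell_n\ne0$ for all large $n$.
\end{proposition}

\begin{proof}
Let $\alpha$ be the reduced path with signature $A$, parametrised at constant speed, and let $A_t$ be its indefinite signature. Let $\cI_n$ be the space of $c\in\cO_n$ that vanish on $\ell T$. These are the polynomials in $\cO_n$ with $c(e^{s\ell}g)=c(g)$, so $\cI=\bigoplus_n\cI_n$ is a graded algebra. If $c\in\cI_n$ and $c=\sum_j\partial_jc\otimes e_j^*$, then each $\partial_jc$ lies in $\cI_{n-1}$.

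From $\ell A=Av$ we get $\ell=Av-\int\ell A_t\,d\alpha_t$. So for $c\in\cI_n$ and $\xi\in V^*$,
\begin{equation}\label{eq:invariant}
\langle c\otimes\xi,\ell\rangle=c(A)\,\xi(v).
\end{equation}
Moreover $c\otimes\xi$ vanishes on $\ell w$ for every non-empty word $w$. Hence
\begin{equation}\label{eq:closure}
c(A)\,\xi(v)=0\quad\Longrightarrow\quad c\otimes\xi\in\cI_{n+1}.
\end{equation}

Let $D$ be the set of $n\ge1$ for which some $c\in\cI_n$ has $c(A)\ne0$. It is closed under addition. Since $v\ne0$, \eqref{eq:invariant} gives $\ell_{n+1}\ne0$ for all $n\in D$. It suffices to show that $D$ is non-empty and has greatest common divisor $1$.

Suppose that $D$ is empty, and let $\xi(v)=0$. By \eqref{eq:closure} and induction, every $\xi\otimes p$ lies in $\cI$ and vanishes at $A$. This says that $\int\xi(d\alpha_t)A_t^{-1}A=0$. The map $t\mapsto A_t^{-1}A$ is injective, so $\xi(d\alpha)=0$ by density of polynomials. Thus $\alpha$ moves only in the direction $v$, and $\ell=v$. This is a contradiction.

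Now suppose that a prime $q$ divides every element of $D$. Choose $n\in D$ and $c\in\cI_n$ with $c(A)=1$. The Lipschitz function $f(t)=c(A_t)$ runs from $0$ to $1$, and $f'=\sum_j\partial_jc(A_t)\,\dot\alpha^j_t$. Let $b\in\cI$ be homogeneous of degree not divisible by $q$, so that $b(A)=0$. By \eqref{eq:closure}, for every $k\ge0$ the polynomial $\sum_j(b\,c^k\,\partial_jc)\otimes e_j^*$ lies in $\cI$. Its degree is not divisible by $q$, so it vanishes at $A$. By the area formula, this means that
\[
0=\int_0^1b(A_t)f(t)^kf'(t)\,dt=\int_\RR\eta^k\sum_{f(t)=\eta}\sgn f'(t)\,b(A_t)\,d\eta .
\]
So the inner sum vanishes for almost every $\eta$, simultaneously for all such $b$.

Fix such an $\eta\in(0,1)$ for which $f^{-1}(\eta)$ is finite, and $\dot\alpha$ exists and $f'\ne0$ at each of its points. Almost every $\eta\in(0,1)$ qualifies. Then
\[
\sum_{f(t)=\eta}\sgn f'(t)=1 .
\]
Let $\chi_t$ be the character $b\mapsto b(A_t)$ of $\cI$. The $q$th roots of unity act on complex characters of $\cI$ through the grading. We have shown that the functional $\sum_{f(t)=\eta}\sgn f'(t)\,\chi_t$ is invariant under this action. Distinct characters are linearly independent, so after collecting equal terms the integer coefficients are constant on orbits.

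No $\chi_t$ in the sum is fixed by the action. Indeed, $f'(t)\ne0$ implies that some $\partial_jc(A_t)$ is non-zero, and $q$ does not divide $n-1$. So every orbit involved has $q$ elements. The sum of the coefficients is therefore divisible by $q$, whereas it equals $1$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
Statements (i) and (ii) follow from Theorem~\ref{thm:growth} if $\gamma$ is not conjugate to a line, and from Proposition~\ref{prop:lines} if it is. It remains to realise the sets in the last assertion.

Let $P$ be a homogeneous Lie polynomial of degree $n$. By Chow's theorem \cite[Chapter 7]{FV10}, some rectifiable path $\eta$ has signature $1+P$ up to level $n$. Replacing $\gamma$ by $\gamma\star\eta$ adds $P$ to $\ell_n$ and leaves the lower levels unchanged.

Given a finite set $F$, start from the constant path and treat $n=1,2,\dots$ in turn. Make $\ell_n$ zero if $n\in F$ and non-zero otherwise. In the second case we can scale $\eta$ to have length at most $2^{-n}$. So the infinite concatenation is rectifiable, and its set of vanishing levels is $F$.

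To add the even numbers to $F$, treat only odd $n$, and replace $\gamma$ by $\eta\star\gamma\star\eta^*$. This keeps all even levels zero and adds $2P$ to $\ell_n$. In both constructions, we finish by passing to the reduced path.
\end{proof}

\begin{example}
Conjugates of lines must be excluded from Theorem~\ref{thm:unique}. The path $\gamma_a\star\gamma_v\star\gamma_{-a}$ has $\ell_{n+1}=\ad_a^n(v)/n!$. Replacing $v$ by $v+a$ changes the first level and no other.
\end{example}

\begin{example}
Theorem~\ref{thm:zeros} fails for rough paths, even if we exclude those with polynomial log-signature. Let $P,P'$ be linearly independent Lie polynomials, both homogeneous of degree two. Then $e^Pe^{P'}$ is the signature of a concatenation of two pure area rough paths. Its logarithm is an infinite series with no odd levels.
\end{example}

\section{Piecewise linear paths}\label{sec:PL}

Let $B=\ell/(e^\ell-1)$. Since $\ell=B(S-1)$, we have
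\begin{equation}\label{eq:bernoulli}
\langle p\otimes\xi,\ell\rangle=\int_0^1\langle p,BS_t\rangle\,\xi(d\gamma_t)\qquad(p\in\cO,\ \xi\in V^*).
\end{equation}
We use $u\in[0,1]$ as the parameter along each linear piece.

\begin{lemma}\label{lem:transport}
Consider an $m$-piece path, with real or complex pieces. For $2\le i\le m$ there is $w_i\in\cO_{2i-3}$ such that $w_i(S_t)$ vanishes on the first $i-1$ pieces and is a non-zero multiple of $u$ on the $i$th piece.
\end{lemma}

\begin{proof}
Choose linear forms $\xi_i$ that vanish on $v_i$ but not on its neighbours. Put $w_2=\xi_1$ and $w_{i+1}=w_i\otimes\xi_{i+1}\otimes\xi_i$. By induction, $(w_i\otimes\xi_{i+1})(S_t)$ vanishes before piece $i$ and is a non-zero constant on piece $i+1$. Integrating it against $\xi_i(d\gamma)$ gives the claim for $i+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PL}(i)]
Suppose that $\ell_n=0$ for $n_1\le n\le n_1+K$. Let $y\in V^*$ satisfy $y(\ell_1)=0$, so that $y(e^{s\ell}g)=y(g)$. Apply \eqref{eq:bernoulli} to $y^{n_1-1}p$, where $p$ has degree at most $K$. By \eqref{eq:calculus}, the factor $y^{n_1-1}$ comes out of the pairing. Since $B$ is invertible, the map $p\mapsto\langle p,B\,\cdot\,\rangle$ is a bijection of the polynomials of degree at most $K$. Hence
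\begin{equation}\label{eq:gap}
\int_0^1y(\gamma_t)^{n_1-1}\,p(S_t)\,d\gamma_t=0\qquad\text{whenever }\deg p\le K .
\end{equation}

Take $K=2m-4$. Then $\int y(\gamma_t)^{n_1-1}\,d\,w_i(S_t)=0$ for $2\le i\le m$. If $\ell_1$ is not a non-zero multiple of $v_m$, we can choose $y$ with $y(v_m)\ne0$. On the last piece $y(\gamma_t)=(u-1)y(v_m)$, so $i=m$ gives a contradiction.

If $\ell_1$ is a non-zero multiple of $v_m$, then $n_1\ge2$ and $m\ge3$. Choose $y$ with $y(v_{m-1})\ne0$. Now $y(\gamma_t)$ vanishes on the last piece and equals $(u-1)y(v_{m-1})$ on the previous one. So $i=m-1$ gives a contradiction.
\end{proof}

\begin{remark}
Identity \eqref{eq:gap} holds for any rectifiable path, and it gives a short proof of the theorem of \cite{FLS}. If $\ell$ is polynomial, $K$ is arbitrary. For a reduced path, density of polynomials gives $y(\gamma)^{n_1-1}d\gamma=0$, and so $y(\gamma)=0$. Thus $\gamma$ lies in the span of $\ell_1$.
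\end{remark}

Theorem~\ref{thm:zeros} gives a threshold for each path separately. To make the threshold uniform, we show that it is witnessed by finitely many algebraic conditions on the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:PL}(ii)]
The pieces span at most $m$ dimensions, so we may take $d=m$. We use induction on $m$. The case $m=2$ follows from part (i), so let $m\ge3$. Polynomials have complex coefficients in Steps 2 and 3.

\underline{Step 1:} We make some reductions.

Call a subset of $V^m$ \emph{constructible} if it is a Boolean combination of real algebraic sets. If countably many constructible sets cover a constructible set, then finitely many do. Otherwise the uncovered parts form a decreasing sequence of non-empty constructible sets, whose Zariski closures stabilise. An irreducible component of the limit is then a countable union of proper algebraic subsets, contrary to Baire's theorem. So it suffices to cover the $m$-piece paths by countably many constructible sets, on each of which one value of $N$ works.

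Let $\cF$ be the group generated by the $e^v$ with $v\in\CC^d$. By Lemma~\ref{lem:transport}, it is the free product of the groups $e^{\CC v}$, one for each complex line. Joining each $g\in\cF$ to the cosets $ge^{\CC v}$ gives a tree, on which $\cF$ acts with trivial edge stabilisers. An element that is not conjugate into a factor translates an axis by at least $4$. If it is also not a proper power, it generates its centraliser. See \cite[Chapter I]{Ser80}.

Suppose that $S$ is conjugate into a factor. Then $S=Ae^vA^{-1}$, where $v$ is the middle piece and $A$ is the signature of the pieces before it. The proof of Proposition~\ref{prop:lines} shows that $D$ contains two consecutive integers $k,k+1$. For fixed $k$ this is a constructible condition, and it implies $\ell_n\ne0$ for all $n>k^2$.

Suppose next that $S$ is not conjugate into a factor, and that $S=S_0^k$ with $S_0\in\cF$ and $k\ge2$. Then $k\le m$, and $S_0$ has between $2$ and $m-1$ pieces. These are real, since $S_0=e^{\ell/k}$. Such paths form a constructible set by Chevalley's theorem, and the induction hypothesis applies to them.

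From now on, $S$ is of neither kind. Put $q=2$ if $\gamma$ is symmetric and $q=1$ otherwise. For $1\le j\le m$ and $(s,u)\in\CC^2$, define
\[
\varphi_j(s,u)=e^{s\ell}e^{v_1}\cdots e^{v_{j-1}}e^{uv_j},\qquad C_j=e^{v_1}\cdots e^{v_{j-1}}e^{\CC v_j}.
\]

\underline{Step 2:} We isolate the middle piece, $i=\lceil m/2\rceil$. Note that $1<i<m$.

The geodesic from $1$ to $S$ passes through $C_1,\dots,C_m$. It meets the axis of $S$ in a central segment whose length is the translation length. The vertex $C_i$ is within distance $1$ of the midpoint, so it is interior to this segment. Hence
\begin{equation}\label{eq:coset}
S^kC_i=C_j\quad\Longrightarrow\quad k=0\ \text{ and }\ j=i .
\end{equation}
Also, $e^{s\ell}\in\cF$ only for $s\in\ZZ$. The only cosets on the axis that can contain $1$ are $C_1$ and $S^{-1}C_m$. So $\varphi_i$ never takes the value $1$.

Truncate $G_\CC$ at a high level. The map $\varphi_i$ is then an orbit map of the unipotent group $\CC^2$. Its stabiliser is trivial, because $S$ is not conjugate into a factor. So $\varphi_i$ is a closed embedding \cite[Proposition 4.10]{Bor91}, and every element of $\CC[s,u]$ has the form $p\circ\varphi_i$.

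We claim that, for all large integers $s$ and all but countably many $u$,
\begin{equation}\label{eq:generic}
\varphi_i(s,u)=\delta_z\varphi_j(s',u'),\ \ z\ne0\quad\Longrightarrow\quad j=i\ \text{ and }\ z^q=1 .
\end{equation}
The hypothesis gives $e^{s'\ell}\in\cF$, so $s'\in\ZZ$. If $z=1$, the claim follows from \eqref{eq:coset}, since distinct cosets share at most one element.

In general, $\delta_z$ is an automorphism of the tree that fixes $1$, so $|s'|$ is large. Comparing the first letters of the normal forms gives $z=1$ if $s'>0$, and $v_1=-zv_m$ if $s'<0$. Suppose that the second case occurs for arbitrarily large $s$. Then $S$ and $\delta_zS^{-1}$ translate a common ray by the same amount, so they are equal. Thus $v_j=-zv_{m+1-j}$ for all $j$, and $z^2=1$. As $S\ne S^{-1}$, we get $z=-1$, and $\gamma$ is symmetric. In this case $m$ is odd and
\begin{equation}\label{eq:flip}
\delta_{-1}\varphi_j(s',u')=\varphi_{m+1-j}(-1-s',1-u'),
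\end{equation}
which returns us to the case $z=1$. This proves \eqref{eq:generic}.

Put $\Phi_j(s,u,z)=\delta_z\varphi_j(s,u)$ for $z\ne0$. By Noetherianity, we may truncate at a level so high that equality between values of the $\Phi_j$ is decided at that level. The conclusion of \eqref{eq:generic} holds on a Zariski dense set. This has two consequences.

First, the image of $\Phi_i$ has dimension three and is not contained in the closure of the image of $\Phi_j$ for $j\ne i$. Otherwise the two closures would coincide, and a generic point of the first image would lie in the second. The images are invariant under dilation. So some homogeneous polynomial $b$ has $b\circ\varphi_j=0$ for all $j\ne i$, and $b\circ\varphi_i\ne0$.

Second, $z^q$ is constant on the generic fibre of $\Phi_i$. In characteristic zero it is therefore the pullback of a rational function. Comparing powers of $z$, we find homogeneous $p,p'$ with $\deg p'=\deg p+q$ and $p\circ\varphi_i=p'\circ\varphi_i\ne0$.

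\underline{Step 3:} We find a single function that detects all large levels.

Let $\cR_n\subset\CC[s,u]^m$ be the space of tuples $(p\circ\varphi_j)_j$ with $p\in\cO_n$. Then $\cR_n\cR_{n'}\subset\cR_{n+n'}$. For a tuple $H$, put
\[
\Lambda(H)=\sum_jv_j\int_0^1\frac{\partial_s}{e^{\partial_s}-1}H_j(s,u)\Big|_{s=0}\,du .
\]
By \eqref{eq:calculus} and \eqref{eq:bernoulli}, $\ell_{n+1}\ne0$ if and only if $\Lambda$ is non-zero on $\cR_n$.

The polynomials $bp$ and $bp'$ of Step 2 give a non-zero $f\in\cR_a\cap\cR_{a+q}$, for some $a$, supported on the $i$th component. Since $\varphi_i$ is a closed embedding that avoids $1$, some polynomial without constant term pulls back to $1$ under $\varphi_i$. If $q=2$, we may discard its odd part, by \eqref{eq:flip}. So there are $K$ and $r_k\in\cR_{qk}$ such that $r_1+\dots+r_K$ has $i$th component $1$. Note that $f^K\in\cR_{Ka+qk}$ for $0\le k\le K$.

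The functional $F\mapsto\frac{\partial_s}{e^{\partial_s}-1}F|_{s=0}$ does not vanish on any non-zero ideal of $\CC[s]$. Otherwise $t/(e^t-1)$ would satisfy a linear differential equation with constant coefficients, and would be entire. Likewise, $\int_0^1du$ does not vanish on any non-zero ideal of $\CC[u]$. So $\Lambda$ is non-zero on some multiple of $f^K$ by an element of $\CC[s,u]$. By Step 2, we may take this multiple to be $H=f^Kh$ with $h$ in a single $\cR_n$. Thus, for some $n_0$,
\begin{equation}\label{eq:certificate}
H\in\cR_{n_0+qk}\ \ (0\le k<K),\qquad H=(r_1+\dots+r_K)H,\qquad\Lambda(H)\ne0 .
\end{equation}
Here $q$ divides $n_0$, because $\ell_{n_0+1}\ne0$.

For fixed $n_0$, $K$ and $q$, the existence of $H$ and $r_k\in\cR_{qk}$ satisfying \eqref{eq:certificate} is a constructible condition on the pieces, by Chevalley's theorem. When $q=2$, we add the closed condition of symmetry. By induction on $k$, \eqref{eq:certificate} implies that $H\in\cR_{n_0+qk}$ for every $k\ge0$. Hence $\ell_{n_0+qk+1}\ne0$ for every $k\ge0$. This gives the covering required in Step 1.

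Finally, symmetric $m$-piece paths exist exactly when $m$ is odd. This gives the formula for $n_2$.
\end{proof}

\begin{example}[Two and three pieces]
Part (i) of Theorem~\ref{thm:PL} gives $n_2(n_1,2)=n_1$ for every $n_1$. For three pieces, it is shown in \cite{FLS} that $\ell_3=0$ when $v_1+3v_2+v_3=0$. So $N(3)\ge4$, and $n_2(3,3)$ is $4$ or $5$. Our proof does not give an explicit value of $N(m)$ for $m\ge3$.
\end{example}

\end{document}
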